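# Noncontractible loops of symplectic embeddings via Schauder's fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munteanu proved that a certain loop of rotations is noncontractible in the space of symplectic embeddings between two convex toric domains. We give a short proof by classical analysis. From a contraction of the loop, one application of Schauder's theorem produces a holomorphic curve of small area through the centre of an ellipsoid, satisfying a tangency condition there. Green's formula shows that no such curve exists.

## 1. Introduction

Give $\mathbb C^2$ its standard symplectic form $\omega$. A concave nonincreasing function $f:[0,a]\to[0,\infty)$ defines the *convex toric domain*
$$\{z\in\mathbb C^2:\ \pi|z_1|^2\le a,\ \ \pi|z_2|^2\le f(\pi|z_1|^2)\}.$$
An example is the ellipsoid $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le1\}$. Consider the loop
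$$\Phi_t(z_1,z_2)=\begin{cases}(e^{4\pi it}z_1,\ z_2),&0\le t\le \frac12,\\ (z_1,\ e^{-4\pi it}z_2),&\frac12\le t\le1.\end{cases}$$
Spaces of embeddings carry the usual $C^\infty$ topology. Our proof also works in the $C^1$ topology.

**Theorem 1** (Munteanu [M]). *Let $X_1\subset X_2$ be convex toric domains with defining functions $f_1$ on $[0,a]$ and $f_2$ on $[0,c]$. Assume that*
$$a<c<f_1(0)<f_2(0)\qquad\text{and}\qquad c_1^{\rm ECH}(X_2)<c_2^{\rm ECH}(X_1).$$
*Then the loop $\Phi_t|_{X_1}$ is noncontractible in $\mathrm{SympEmb}(X_1,X_2)$.*

### Previous proofs

The proof in [M] studies moduli spaces of holomorphic cylinders in a family of completed cobordisms. It uses a classification of Reeb orbits by ECH index, SFT compactness, automatic and parametric transversality, asymptotic writhe bounds, and the adjunction formula.

Chaidez and Munteanu [CM] proved a related result in all dimensions: for suitable pairs of ellipsoids, the mod 2 homology of the torus of rotations injects into that of the embedding space. They also use parametrized moduli spaces of cylinders. These are the simplest proofs I know of. I had no access to the literature, and attributions are from memory.

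### What is new

We deduce Theorem 1 from the following statement. Put
$$H(z)=2|z_1|^2+|z_2|^2,\qquad E_R=\{H<R\},\qquad Z=\{|z_1|\le1\}\subset\mathbb C^2,$$
and let $\mathbb D\subset\mathbb C$ be the closed unit disc.

**Theorem 2.** *Let $\varphi_w:E_R\to Z$, $w\in\mathbb D$, be symplectic embeddings such that $\varphi_w(z)$ and $d\varphi_w(z)$ are continuous in $(w,z)$. Suppose that $\varphi_w(z)=(wz_1,\bar wz_2)$ whenever $|w|=1$. Then $R\le1$.*

The proof of Theorem 2 quotes no theorem of symplectic topology or of pseudoholomorphic curve theory. It needs no moduli spaces, Gromov or SFT compactness, transversality, or intersection theory. The one curve it uses is constructed directly. ECH capacities appear only in Section 2, to convert the hypothesis of Theorem 1 into the inequality $c<2a$.

### Borrowed ideas

Comparing two bounds for the area of a curve through the centre is Gromov's strategy for nonsqueezing [G]. Sukhov and Tumanov [ST] proved nonsqueezing by solving a Beltrami-type equation with Schauder's theorem. We follow their idea with two changes. We replace their boundary value problem by an equation on the whole plane, controlled by Koebe's theorem, and we make $w$ one of the unknowns in order to force a tangency. Tangency constraints were used for embedding problems by Cieliebak–Mohnke and McDuff–Siegel. Lemma 3 below is a weighted form of Lelong's area inequality.

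## 2. Theorem 2 implies Theorem 1

Put $b=f_1(0)$. By concavity, $E(a,b)\subset X_1$ and $E(c,c)\subset X_2$. Also, for each $a'>a$ we have $X_1\subset E(a',t)$ when $t$ is large.

ECH capacities are monotone under inclusion, and for $s\le t$ the ellipsoid $E(s,t)$ has $c_1^{\rm ECH}=s$ and $c_2^{\rm ECH}=\min(2s,t)$ [H]. Hence
$$c\le c_1^{\rm ECH}(X_2)<c_2^{\rm ECH}(X_1)\le2a.$$
Rescale so that $c=\pi$. Then $R:=\min(2a,b)/\pi>1$, and
$$E_R\subset E(a,b)\subset X_1\subset X_2\subset Z.$$

The torus of diagonal unitary matrices preserves $X_1$. In this torus, $\Phi_t$ is homotopic to the loop $\mathrm{diag}(w,\bar w)$, $|w|=1$. If $\Phi_t|_{X_1}$ were contractible, the latter loop would therefore extend to a family of embeddings $X_1\to X_2$ parametrized by $\mathbb D$. Restricting this family to $E_R$ contradicts Theorem 2. ∎

## 3. Tools

Write $\zeta=x+iy$, $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$. A map $u$ from a plane domain to $\mathbb C^2$ satisfies
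$$u^*\omega=(|\partial u|^2-|\bar\partial u|^2)\,dx\wedge dy.\tag{1}$$

Besides basic real and complex analysis, we use three classical results.

**Schauder's theorem** [GT, §11.1]. A continuous map from a nonempty closed convex subset of a Banach space to itself, with relatively compact image, has a fixed point.

**Koebe's theorem** [D, Ch. 2]. The image of an injective holomorphic function $z+O(z^2)$ on the open unit disc contains the open disc of radius $1/4$ about $0$.

**The Cauchy transform** [A, Ch. V]. Let $B=\{|\zeta|\le4\}$ and $2<p<\infty$. For $h\in L^p(B)$, extended by zero to $\mathbb C$, put
$$Th(\zeta)=\frac1\pi\int_B h(\xi)\Big(\frac1{\zeta-\xi}+\frac1\xi\Big)\,d^2\xi .$$
Then $Th$ is bounded on $\mathbb C$, $Th(0)=0$, and
$$|Th(\zeta)-Th(\zeta')|\le K_p\|h\|_p\,|\zeta-\zeta'|^{1-2/p}.\tag{2}$$
In the sense of distributions $\bar\partial Th=h$, and $Sh:=\partial Th$ satisfies
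$$\|Sh\|_{L^2(\mathbb C)}=\|h\|_2,\qquad \|Sh\|_{L^p(\mathbb C)}\le C_p\|h\|_p,\qquad \lim_{p\downarrow2}C_p=1.\tag{3}$$
The same constants work for $\mathbb C^2$-valued $h$: apply the scalar estimates to $\langle h,e\rangle$ and average their $p$-th powers over unit vectors $e$.

We also need two short lemmas.

**Lemma 3.** *Let $U\subset\mathbb C$ be an open set containing $0$. Let $F=(F_1,F_2):U\to E_r$ be a proper holomorphic map with $F(0)=0$ and $F_1'(0)=0$. Then $\int_U|F'|^2\ge\pi r$.*

*Proof.* Let $s\in(0,r)$ be a regular value of $H\circ F$. Then $V=\{H\circ F\le s\}$ is a compact region with smooth boundary, and $0$ is an interior point. Let $\eta\in C^\infty(V)$ be the harmonic function equal to $\log|\zeta|$ on $\partial V$. The Green function $G=\log|\zeta|-\eta$ vanishes on $\partial V$, and $\int_{\partial V}\partial_\nu G=2\pi$, where $\nu$ is the outward normal.

By hypothesis, $F_1/\zeta^2$ and $F_2/\zeta$ are holomorphic. So
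$$\sigma:=|F_1|^2e^{-4G}+|F_2|^2e^{-2G}=|F_1/\zeta^2|^2e^{4\eta}+|F_2/\zeta|^2e^{2\eta}$$
is smooth on $V$. In the interior it is locally a sum of squared moduli of holomorphic functions, so $\Delta\sigma\ge0$. The divergence theorem and the identity $\Delta|F|^2=4|F'|^2$ give
$$0\le\int_{\partial V}\partial_\nu\sigma=\int_{\partial V}\partial_\nu|F|^2-2\int_{\partial V}(H\circ F)\,\partial_\nu G=4\int_V|F'|^2-4\pi s.$$
By Sard's theorem we may let $s\to r$. ∎

**Lemma 4.** *Let $L$ be a linear symplectic map of $\mathbb C^2$. Write $L=P+Q$, with $P$ complex linear and $Q$ antilinear. Then $P$ is invertible, and $\mu(L):=-P^{-1}Q$ has operator norm less than $1$. For $\ell(\zeta)=\zeta\alpha+\bar\zeta\beta$ with $\alpha,\beta\in\mathbb C^2$, the map $L\circ\ell$ is complex linear if and only if $\beta=\mu(L)\alpha$.*

*Proof.* We have
$$L\ell(\zeta)=\zeta(P\alpha+Q\beta)+\bar\zeta(P\beta+Q\alpha),$$
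which is complex linear exactly when $P\beta+Q\alpha=0$. Suppose this holds and $(\alpha,\beta)\ne0$. Then $L\ell\neq0$, so (1) and $L^*\omega=\omega$ give
$$|\alpha|^2-|\beta|^2=|P\alpha+Q\beta|^2>0.$$
Taking $\alpha=0$ shows that $P$ has no kernel. Taking $\alpha\ne0$ and $\beta=\mu(L)\alpha$ then gives $|\mu(L)\alpha|<|\alpha|$. ∎

Note that $\mu(L)$ is continuous in $L$ and vanishes when $L$ is unitary.

## 4. Proof of Theorem 2

Fix $0<r<R$. We construct a map $F$ as in Lemma 3 with $\int_U|F'|^2\le\pi$. This gives $r\le1$ for every $r<R$, which proves the theorem.

### Step 1. The equation

Let $\psi_w=\varphi_w^{-1}$. By the inverse function theorem with parameters, the set $\{(w,z):z\in\varphi_w(E_R)\}$ is open in $\mathbb D\times\mathbb C^2$, and $\psi_w(z)$ and $d\psi_w(z)$ are continuous on it.

Choose a continuous, compactly supported $\chi:E_R\to[0,1]$ equal to $1$ on $E_r$. Define
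$$A_w(z)=\chi(\psi_w(z))\;\mu(d\psi_w(z))\quad\text{for }z\in\varphi_w(E_R),$$
and $A_w(z)=0$ elsewhere. Then $A$ is continuous with compact support on $\mathbb D\times\mathbb C^2$, and it has three properties.

* **(i)** $\|A_w(z)\|\le k$ for some constant $k<1$.
* **(ii)** $A_w(z)=0$ if $|z_1|>1$ or if $|w|=1$.
* **(iii)** If a continuous $W^{1,2}_{\rm loc}$ map $u$ from an open subset of $\mathbb C$ to $\varphi_w(E_r)$ satisfies $\bar\partial u=A_w(u)\,\partial u$, then $\psi_w\circ u$ is holomorphic.

Property (i) follows from Lemma 4 and compactness, and (ii) from the hypotheses on $\varphi_w$. For (iii), the chain rule and Lemma 4 give $\bar\partial(\psi_w\circ u)=0$ weakly, and Weyl's lemma applies.

### Step 2. The linear problem

Fix $p>2$ with $kC_p<1$. Let $e_1=(1,0)$, and let $\mathcal C=C(B,\mathbb C^2)$ with the supremum norm. For $(w,v)\in\mathbb D\times\mathcal C$, consider the equation
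$$h=A_w(v)\,(e_1+Sh)\quad\text{on }B.$$
By (i) and (3), the right side is a contraction of $L^p(B,\mathbb C^2)$ with constant $kC_p$. For fixed $h$ it depends continuously on $(w,v)$, since $A$ is uniformly continuous. So there is a unique solution $h_{w,v}$, it depends continuously on $(w,v)$, and
$$\|h_{w,v}\|_p\le \frac{k\,|B|^{1/p}}{1-kC_p}.$$

Define $u_{w,v}:\mathbb C\to\mathbb C^2$ by
$$u_{w,v}(\zeta)=\varphi_w(0)+\zeta e_1+Th_{w,v}(\zeta).$$
These maps satisfy $u_{w,v}(0)=\varphi_w(0)$, and they are equicontinuous by (2). By (2) and the Arzelà–Ascoli theorem, the map $(w,v)\mapsto u_{w,v}|_B\in\mathcal C$ is continuous and has relatively compact image.

### Step 3. The fixed point

By compactness of $\mathbb D$, each set $\varphi_w(E_r)$ contains a ball about $\varphi_w(0)$ of radius independent of $w$. By equicontinuity, there is therefore an $\varepsilon\in(0,4)$ such that every $u_{w,v}$ maps $\{|\zeta|\le\varepsilon\}$ into $\varphi_w(E_r)$. Hence
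$$g(w,v)=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}\frac{(\psi_w\circ u_{w,v})_1(\zeta)}{\zeta^2}\,d\zeta$$
is a continuous function on $\mathbb D\times\mathcal C$. Here the subscript $1$ denotes the first coordinate.

If $|w|=1$, then (ii) gives $h_{w,v}=0$. Thus $u_{w,v}(\zeta)=(\zeta,0)$ and $\psi_w\circ u_{w,v}(\zeta)=(\bar w\zeta,0)$, so
$$g(w,v)=\bar w\qquad\text{when }|w|=1.\tag{4}$$

Let $\rho(\xi)=\xi/\max(1,|\xi|)$ be the radial retraction of $\mathbb C$ onto $\mathbb D$. By Schauder's theorem, the map
$$\mathbb D\times\mathcal C\to\mathbb D\times\mathcal C,\qquad (w,v)\mapsto\Big(\rho\big(w-\overline{g(w,v)}\big),\ u_{w,v}|_B\Big)$$
has a fixed point $(w,v)$.

If $|w|=1$, then (4) would give $w=\rho(0)=0$, which is absurd. So $|w|<1$. Then $w$ is its own only preimage under $\rho$, and hence $g(w,v)=0$.

Write $u=(u_1,u_2)=u_{w,v}$ and $h=(h_1,h_2)=h_{w,v}$. Since $u|_B=v$, we have
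$$\bar\partial u=h=\mathbf 1_B\,A_w(u)\,\partial u\quad\text{a.e. on }\mathbb C.\tag{5}$$

### Step 4. The holomorphic curve

We first show that the factor $\mathbf 1_B$ in (5) is harmless.

Since $u_1(\zeta)=\zeta+O(1)$, the function $u_1$ extends to a continuous self-map of the Riemann sphere. Put
$$D^*=\{|z|>1\}\cup\{\infty\},\qquad N=u_1^{-1}(D^*).$$
Then $0\notin N$, because $u(0)\in Z$. By (ii) and (5), $h$ vanishes on $N$. So $u_1:N\to D^*$ is a proper holomorphic map, and it therefore takes all values equally often, counted with multiplicity. Its only pole is the simple pole at $\infty$, so it is a biholomorphism.

Its inverse $\kappa$ omits $0$ and satisfies $\kappa(z)=z+O(1)$ at $\infty$. Koebe's theorem, applied to $1/\kappa(1/z)$, gives $N\supset\{|\zeta|>4\}$. Consequently
$$U:=u^{-1}(\varphi_w(E_r))\ \subset\ \{|u_1|\le1\}\ \subset\ B.$$

By (5) and (iii), the map
$$F=\psi_w\circ u:U\to E_r$$
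is holomorphic. It is proper, since for compact $K\subset E_r$ the set $F^{-1}(K)=u^{-1}(\varphi_w(K))$ is closed in $\mathbb C$ and contained in $B$. Finally $F(0)=0$, and Cauchy's formula gives $F_1'(0)=g(w,v)=0$. So Lemma 3 applies to $F$.

### Step 5. Its area

For $t>1$, let $\Sigma=\{|u_1|\le t\}\supset U$. By Step 4, $\Sigma$ is bounded by a smooth Jordan curve, which $u_1$ maps diffeomorphically onto the circle of radius $t$, preserving orientation. Stokes' theorem gives
$$\int_\Sigma\big(|\partial u_1|^2-|\bar\partial u_1|^2\big)=\pi t^2.$$
(It applies by mollification, since $u_1$ is in $W^{1,2}_{\rm loc}$ and is smooth near $\partial\Sigma$.)

Since $h$ vanishes outside $\Sigma$, the $L^2$ identity in (3) gives
$$\int_\Sigma\big(|\partial u_2|^2-|\bar\partial u_2|^2\big)=\int_\Sigma|Sh_2|^2-\int_{\mathbb C}|h_2|^2\le0.$$

Adding these, we get $\int_\Sigma u^*\omega\le\pi t^2$. Moreover $u^*\omega\ge0$ almost everywhere, by (1), (5) and (i). Since $\psi_w$ is symplectic, Lemma 3 yields
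$$\pi r\le\int_U|F'|^2=\int_Uu^*\omega\le\int_\Sigma u^*\omega\le\pi t^2.$$
Letting $t\to1$ gives $r\le1$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Remarks

1. **Theorem 2 is sharp.** For $R\le1$, the ellipsoid $E_R$ lies in the unit ball. A contraction of $\mathrm{diag}(w,\bar w)$ in $SU(2)$ then gives a family as in the theorem.

2. **Convexity is not needed.** The argument proves noncontractibility for any toric domain $X_1$ and any domain $X_2$ such that
$$E(a,b)\subset X_1\subset X_2\subset\{\pi|z_1|^2\le c\},\qquad c<\min(2a,b).$$
In particular, the target may be the whole cylinder.

3. **Dimension four is not needed.** The proof of Theorem 2 is unchanged if $z_2\in\mathbb C^{n-1}$ and the boundary loop is $(wz_1,\Lambda_wz_2)$ with $\Lambda_w\in U(n-1)$.
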